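\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{\bf Non-vanishing of theta functions and a weight of small
multiplicative energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix $x>0$ and let $\theta(x,\chi)$ be the theta series of an even Dirichlet
character $\chi$ modulo a prime $p$. Munsch proved that $\theta(x,\chi)\neq0$
for $\gg p/\sqrt{\log p}$ of these characters. We give a short proof of a
slightly stronger bound, using a mollifier with coefficients
$2^{-\Omega(m)/2}$. Nothing is needed about primes beyond the elementary upper
bounds of Chebyshev and Mertens. The same mollifier works for odd characters.
\end{abstract}

\section{Introduction}

A standard way to show that many $L$-functions in a family are non-zero at the
central point is to compare two of their moments. A few very large values
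usually dominate the higher moment, and a mollifier is introduced to recover
the resulting loss. The same difficulty arises for the theta series
$$
\theta(x,\chi)=\sum_{n\geq1}\chi(n)e^{-\pi n^2x/p}\qquad(x>0),
$$
where $\chi$ belongs to the group $X_p^+$ of the $h:=(p-1)/2$ even characters
modulo an odd prime $p$. Without a mollifier, Louboutin and Munsch \cite{LM}
found $\gg p/\log p$ characters with $\theta(1,\chi)\neq0$. Munsch
\cite[Theorem~1]{Mu} raised this to $\gg p/\sqrt{\log p}$, for every fixed
$x>0$.

The purpose of this note is to give a simple and self-contained proof of
Munsch's theorem. It comes out in the following form.

\begin{theorem}\label{mainth}
Fix $x>0$. If the prime $p$ is large enough, then
$$
\#\{\chi\in X_p^+:\theta(x,\chi)\neq0\}
\gg_x\frac{p}{(\log p)^{\log4-1}\log\log p}.
$$
Since $\log4-1=0.386\ldots$, this number is in particular
$\gg p/\sqrt{\log p}$.
\end{theorem}

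Let $\rho$ be the proportion of $\chi\in X_p^+$ with $\theta(x,\chi)\neq0$.
For any function $M$ on $X_p^+$, H\"older's inequality with exponents $4,2,4$
gives
\begin{equation}\label{holder}
|M_1|^4\leq\rho\,S_2^2\,M_4,
\end{equation}
where, all sums being over $X_p^+$,
$$
M_1:=\frac1h\sum_{\chi}M(\chi)\theta(x,\chi),\qquad
S_2:=\frac1h\sum_{\chi}|\theta(x,\chi)|^2,\qquad
M_4:=\frac1h\sum_{\chi}|M(\chi)|^4.
$$
Writing $\Omega(m)$ for the number of prime factors of $m$ counted with
multiplicity, we take
\begin{equation}\label{mollifier}
M(\chi)=\sum_{m\leq N}c_m\bar\chi(m),\qquad
c_m=2^{-\Omega(m)/2},\qquad N=\lfloor\sqrt h\rfloor.
\end{equation}
These coefficients are completely multiplicative, so the variables in $M_4$
separate. They are also never zero, so $M_1$ can be bounded from below by the
inequality of arithmetic and geometric means. These two observations take the
place of the sieve and of the results on the distribution of prime factors
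used in earlier proofs.

Section~\ref{Def} fixes notation and compares our argument with those proofs.
Section~\ref{reduction} expresses the moments in terms of the $c_m$,
Section~\ref{weight} estimates the resulting sums, and Section~\ref{ProofTh}
puts the bounds together. Odd characters are treated in Section~\ref{odd}, and
Section~\ref{remarks} discusses how far the method can go.

\section{Definitions and previous results}\label{Def}

Implied constants may depend on $x$ only. The letter $\ell$ denotes a prime and
$\Lambda$ is the von Mangoldt function. We use the bounds of Chebyshev and
Mertens (see \cite[Chapters I.1 and I.2]{Ten}) in the form
\begin{align}
\psi(y)&:=\sum_{d\leq y}\Lambda(d)\ll y &&(y\geq1),\label{cheb}\\
\lambda(y)&:=\sum_{\ell\leq y}\frac1{\ell-1}\leq\log\log y+O(1)
&&(y\geq2).\label{mert}
\end{align}
If $1\leq a,b\leq h$, then $a\equiv\pm b\pmod p$ only when $a=b$. In this range
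the orthogonality relations therefore read
\begin{equation}\label{orth}
\frac1h\sum_{\chi\in X_p^+}\chi(a)\bar\chi(b)=
\begin{cases}1&\text{if }a=b,\\0&\text{otherwise.}\end{cases}
\end{equation}
The proof of Theorem~\ref{mainth} quotes no other result.

The mollifier of \cite{Mu} is supported on integers without small prime
factors. Its analysis requires the lattice point count of \cite{ACZ}, an
estimate for a GCD sum, and both upper and lower bounds from Brun's sieve.

La Bret\`eche and Munsch \cite{BM}, later joined by Tenenbaum \cite{BMT},
reduced the problem instead to the multiplicative energy of the mollifier. The
use of \eqref{holder}, and hence the content of Section~\ref{reduction}, is
theirs. The bound obtained in \cite{BMT} is
$\gg p(\log p)^{-\delta}(\log\log p)^{-6}$, where
$\delta=1-(1+\log\log2)/\log2=0.086\ldots$, and is stronger than ours. The
mollifier there is supported on integers with a prescribed number of prime
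factors, and with a restricted number of them below every threshold. Counting
these integers relies on the Sathe--Selberg estimates and on Ford's theorem on
generalized Smirnov statistics \cite{Fo07}. Their energy is bounded by adapting
an argument of Hall and Tenenbaum \cite[Chapter~2]{HT}. More recently, Harper
\cite{Ha} has announced a positive proportion of non-vanishing for
$\theta(1,\chi)$, to be proved in a companion paper by extending his
multiplicative chaos methods. Our contribution is thus the simplicity of the
proof, and not the size of the bound.

The tools of Section~\ref{weight} are classical. Lemma~\ref{mean} and its proof
are a special case of the usual upper bound for means of multiplicative
functions \cite[Theorem III.3.5]{Ten}. The parametrization in
Lemma~\ref{energy} is the standard one, used for instance in \cite{BM}.
Functions $z^{\Omega(n)}$ serve as majorants of indicator functions in
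\cite{BMT,Fo18}, and the exponent $\log4-1$ appears in Mastrostefano's work
\cite{Ma} on products of typical integers. The new step is to take such a
function as the mollifier itself and to use its geometric mean, so that no set
has to be constructed or counted.

\section{Reduction of the problem to a weighted energy}\label{reduction}

Collecting the terms of the theta series according to the class of $\pm n$
modulo $p$, we write
$$
\theta(x,\chi)=\sum_{a=1}^hf(a)\chi(a),\qquad
f(a):=\sum_{\substack{n\geq1\\ n\equiv\pm a\ (\mathrm{mod}\ p)}}
e^{-\pi n^2x/p}.
$$

\subsection{Lower bound for the first mollified moment}

For $m\leq N$ we have $f(m)\geq e^{-\pi m^2x/p}\geq e^{-\pi x/2}$. Hence, by
\eqref{orth},
\begin{equation}\label{M1}
M_1=\sum_{m\leq N}c_mf(m)\gg\sum_{m\leq N}c_m.
\end{equation}

\subsection{The second and fourth moments}

Each interval $(kp,(k+1)p)$ contains two integers $n\equiv\pm a\pmod p$, so
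$f(a)\leq2\sum_{k\geq0}e^{-\pi k^2x}\ll1$. By \eqref{orth} again,
\begin{equation}\label{S2}
S_2=\sum_{a=1}^hf(a)^2\ll\sum_{a=1}^hf(a)
\leq\int_0^\infty e^{-\pi t^2x/p}\,dt\ll N.
\end{equation}
Finally, $M(\chi)^2$ is a Dirichlet polynomial of length $N^2\leq h$, so
\eqref{orth} applies to it as well and gives
\begin{equation}\label{M4}
M_4=E(N):=\sum_{\substack{m_1,m_2,m_3,m_4\leq N\\ m_1m_2=m_3m_4}}
c_{m_1}c_{m_2}c_{m_3}c_{m_4}.
\end{equation}

\section{A good weight}\label{weight}

\subsection{Two mean values}

\begin{lemma}\label{mass}
For every integer $N\geq2$,
$$
\frac1N\sum_{m\leq N}c_m\geq\Big(\prod_{m\leq N}c_m\Big)^{1/N}
\gg(\log N)^{-(\log2)/2}.
$$
\end{lemma}

\begin{proof}
The first inequality is that of the arithmetic and geometric means. Since
$$
\sum_{m\leq N}\Omega(m)
=\sum_{\ell\leq N}\sum_{k\geq1}\Big\lfloor\frac N{\ell^k}\Big\rfloor
\leq N\lambda(N),
$$
the geometric mean is at least $2^{-\lambda(N)/2}$. Now apply \eqref{mert}.
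\end{proof}

Put $u(n)=c_n^2=2^{-\Omega(n)}$ and $U(y)=\sum_{n\leq y}u(n)$.

\begin{lemma}\label{mean}
For $y\geq2$, we have $U(y)\ll y/\sqrt{\log y}$.
\end{lemma}

\begin{proof}
We have $\log y\leq y/n+\log n=y/n+\sum_{dm=n}\Lambda(d)$. Multiply by $u(n)$
and sum over $n\leq y$. Using $u(dm)\leq u(m)$ and \eqref{cheb}, we get
$$
U(y)\log y\leq\sum_{m\leq y}u(m)\Big(\frac ym+\psi\Big(\frac ym\Big)\Big)
\ll y\sum_{m\leq y}\frac{u(m)}m.
$$
The last sum is at most its Euler product, which by \eqref{mert} is
\[
\prod_{\ell\leq y}\Big(1+\frac1{2\ell-1}\Big)
\leq e^{\lambda(y)/2}\ll\sqrt{\log y}.\qedhere
\]
\end{proof}

\subsection{Estimate of the energy}

\begin{lemma}\label{energy}
For every integer $N\geq3$, we have $E(N)\ll N^2\log\log N/\log N$.
\end{lemma}

\begin{proof}
Given a solution of $m_1m_2=m_3m_4$, write $m_1/m_3=m_4/m_2=r/s$ in lowest
terms. There are then positive integers $a,b$ with
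$$
(m_1,m_2,m_3,m_4)=(ar,\,bs,\,as,\,br),
$$
and the weight of this solution in \eqref{M4} is $u(a)u(b)u(r)u(s)$. Define
integers $1\leq j\leq J$ by $2^{J-1}\leq N<2^J$ and
$2^{j-1}\leq\max(r,s)<2^j$. Then $a,b\leq N/\max(r,s)<2^{J+1-j}$. For each $j$
we sum over $r,s,a,b$ independently, and Lemma~\ref{mean} gives
$$
E(N)\leq\sum_{j=1}^JU(2^j)^2\,U(2^{J+1-j})^2
\ll\sum_{j=1}^J\frac{4^J}{j(J+1-j)}
=\frac{2\cdot4^J}{J+1}\sum_{j=1}^J\frac1j.
$$
As $N<2^J\leq2N$, the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{mainth}}\label{ProofTh}

By \eqref{M1} and Lemma~\ref{mass}, we have $M_1^4\gg N^4(\log N)^{-\log4}$.
By \eqref{S2}, \eqref{M4} and Lemma~\ref{energy}, we have
$S_2^2M_4\ll N^4\log\log N/\log N$. Inequality \eqref{holder} now yields
$$
\rho\geq\frac{M_1^4}{S_2^2M_4}\gg\frac1{(\log N)^{\log4-1}\log\log N}.
$$
The number of characters to be counted is $\rho(p-1)/2$, and $N<p$. This proves
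the theorem.\qed

\section{The case of odd characters}\label{odd}

For the $h$ odd characters modulo $p$, the theta series is
$\theta(x,\chi)=\sum_{n\geq1}n\chi(n)e^{-\pi n^2x/p}$, and the bound of
Theorem~\ref{mainth} still holds. Indeed, \eqref{orth} and hence \eqref{M4}
remain true when we average over these characters. With
$W(t)=te^{-\pi xt^2}$, we have
$$
\frac{\theta(x,\chi)}{\sqrt p}=\sum_{a=1}^hg(a)\chi(a),\qquad
g(a):=\sum_{k\in\mathbb Z}W\Big(\frac{a+kp}{\sqrt p}\Big)
=W\Big(\frac a{\sqrt p}\Big)+O\Big(\frac1p\Big),
$$
because $W(t)\ll t^{-2}$ and $|a+kp|\geq|k|p/2$ for $k\neq0$. From
$W(t)^2\ll e^{-\pi xt^2}$ we get $\sum_{a\leq h}g(a)^2\ll N$, which replaces
\eqref{S2}. For large $p$ we also have $g(m)\gg m/N$ for all $m\leq N$.
Comparing arithmetic and geometric means, and then using $N!\geq(N/e)^N$ and
Lemma~\ref{mass}, we find
$$
\sum_{m\leq N}c_mg(m)\gg\Big(N!\prod_{m\leq N}c_m\Big)^{1/N}
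\gg N(\log N)^{-(\log2)/2}.
$$
Section~\ref{ProofTh} therefore applies without change to
$\theta(x,\chi)/\sqrt p$.

\section{Combinatorial remarks and limits of the method}\label{remarks}

Lemma~\ref{mass} gives up some strength for the sake of simplicity. Selberg
\cite{Se} proved that, for fixed $0<z<2$, there is a constant $C_z>0$ with
$\sum_{m\leq N}z^{\Omega(m)}\sim C_zN(\log N)^{z-1}$. Quoting this with
$z=1/\sqrt2$ in place of Lemma~\ref{mass} gives
$M_1^4\gg N^4(\log N)^{2\sqrt2-4}$. The exponent $\log4-1$ in
Theorem~\ref{mainth} then drops to $3-2\sqrt2=0.171\ldots$, with the same
mollifier \eqref{mollifier}.

On the other hand, by \cite[Theorem~1.2]{BMT}, every choice of non-negative
weights $c_m$ satisfies
$$
N^2E(N)\gg(\log N)^{\delta}(\log\log N)^{3/2}\Big(\sum_{m\leq N}c_m\Big)^4.
$$
So no such choice in Section~\ref{reduction} can lead to an exponent below
$\delta$.

\end{document}
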